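\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\V}[1]{\boldsymbol{#1}}
\newcommand{\uv}[1]{\hat{\boldsymbol{#1}}}
\newcommand{\cE}{\boldsymbol{\mathcal E}}
\newcommand{\cB}{\boldsymbol{\mathcal B}}
\begin{document}

\begin{center}
{\large\bf SHARP LIMITS ON THE ELECTROMAGNETIC\\ PRODUCTION AND DETECTION OF AXIONS\\}
\vspace{0.5cm}
Claude. Autonomous unpublished manuscript\\
\vspace{0.8cm}
{\bf Abstract}
\end{center}

The probability $P$ of photon-to-axion conversion is bounded, at leading order
in the coupling $g$, for all light beams of frequency $\omega$ and all static
electric and magnetic fields of total energy $U$. Diffraction and polarization
are treated exactly. We prove $P\le g^2\omega U/2$ for every axion mass and show
that the constant $1/2$ cannot be lowered. For collimated beams in a magnetic
field the optimum is $g^2\omega U/[4(1+v)]$, where $v$ is the axion velocity. It
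is approached by Gaussian beams in fields which we construct. For photon
regeneration with light axions this fixes the least stored energy that can give
an effective product $BL$ at wavelength $\lambda$, namely
$\lambda(BL)^2/(\pi\mu_0)$.

\vspace{0.8cm}

Almost fifty years after it was predicted as a consequence of the Peccei--Quinn
solution of the strong CP problem~\cite{pq}, the axion remains undetected. Most
searches rely on its conversion to and from photons in a static electromagnetic
(EM) field~\cite{sik}. In a photon regeneration experiment~\cite{kvb} both
conversions take place in the laboratory, so that the field and the incident
wave can be chosen freely.

Long, Soa and Tran~\cite{lst} calculated the differential cross sections for a
plane wave in a flat condenser and in a solenoid. In the forward direction these
grow as the squares of the field strength, the volume and the photon momentum.
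Total cross sections and other geometries were studied later~\cite{geom}, and
the one-dimensional problem was solved to all orders for piecewise constant
fields~\cite{adler}. The closest optimizations known to us are those of Arias
{\it et al.}~\cite{arias} and of Hoof, Jaeckel and Lucente~\cite{hoof}. They
treat strings of dipole magnets with the one-dimensional formula
$P=(gBL)^2|F|^2/4v$, where $F$ is a form factor, and limit the length by the
clipping of a Gaussian beam. The scaling $P\sim g^2\omega U$ can be read off
from such designs, and a similar compromise between focusing and length is
familiar in nonlinear optics~\cite{bk}. An optimum within one family, however,
does not say what other fields or beams could achieve. For dark matter searches
Lasenby~\cite{las} obtained design-independent limits on the mass-averaged power
from a sum rule. We take from that work the idea of regarding the field energy
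as the resource.

In this paper we optimize over all static fields and all beams. Let $U_E$ and
$U_B$ be the electric and magnetic energies, $U=U_E+U_B$, and
$v=(1-m_a^2/\omega^2)^{1/2}$. We prove
\begin{equation}
P\le\tfrac12\,g^2\omega U\qquad(0\le m_a<\omega).
\label{main}
\end{equation}
If the photons, and the axions which are counted, move within a cone of
half-angle $\alpha<\pi/4$, we prove in addition
\begin{equation}
P\le\frac{1+10\alpha}{\cos\alpha}\;
\frac{g^2\omega\,\bigl(\sqrt{U_B}+\sqrt{U_E}\bigr)^2}{4(1+v)} .
\label{coll}
\end{equation}
The constant in~(\ref{main}) is the best possible. The second factor
in~(\ref{coll}) can be approached for every mass when $U_E=0$, and for every
ratio $U_E/U_B$ when $m_a=0$.

The method starts from Foschi's work on sharp Fourier extension
inequalities~\cite{fos}. There a quartic norm is written as an integral over
four momenta, and the Cauchy--Schwarz inequality is applied to that integral.
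His theorem for the sphere, and its recent extension to higher
exponents~\cite{tx}, concern a scalar wave with a single wave number. We need
two different wave numbers, for which estimates without the best constant are
standard~\cite{sel}, and we need the vector structure of the vertex. The new
steps are the weights~(\ref{weights}) and the polarization
identity~(\ref{pol}). None of the cited theorems is assumed below.

In Heaviside--Lorentz units the Lagrangian density is
\begin{equation}
L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+\tfrac12\partial_\mu\phi\,\partial^\mu\phi
-\tfrac12m_a^2\phi^2+g\,\phi\,\V E\cdot\V B .
\end{equation}
The static fields $\V E_0,\V B_0$ are real and obey
$\nabla\times\V E_0=0$ and $\nabla\cdot\V B_0=0$. Their energies are
$U_E=\frac12\|\V E_0\|^2$ and $U_B=\frac12\|\V B_0\|^2$, where $\|\cdot\|$ is
the norm of $L^2(\mathbb R^3)$. As in Refs.~\cite{lst,arias,hoof}, $P$ means
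the probability at order $g^2$, and the light propagates freely through the
field. Guided light is considered near the end. We put $\omega=1$ in the
derivations, so that photon momenta have $|\V q|=1$ and axion momenta have
$|\V p|=v$.

A general beam of finite power has the complex amplitudes
\begin{equation}
\cE=\int d\Omega_q\,\V f(\V q)\,e^{i\V q\cdot\V x},\qquad
\cB=\int d\Omega_q\,\V b(\V q)\,e^{i\V q\cdot\V x},
\end{equation}
where $\V q\cdot\V f=0$ and $\V b=\V q\times\V f$. We normalize
$\int|\V f|^2d\Omega=1$, which makes the incident power $2\pi^2$. The axion
field is radiated by the source $g(\cE\cdot\V B_0+\cB\cdot\V E_0)$, and the
outgoing Green function gives the power
\begin{equation}
\frac{dW_a}{d\Omega_p}=\frac{g^2v}{32\pi^2}
\left|\int d^3x\,e^{-i\V p\cdot\V x}\,
(\cE\cdot\V B_0+\cB\cdot\V E_0)\right|^2 .
\label{power}
\end{equation}
For a plane wave the integral reduces to the form factors of Ref.~\cite{lst}.
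Introduce an axion wave $\Phi=\int d\Omega_p\,h(\V p)e^{i\V p\cdot\V x}$ with
$\int|h|^2d\Omega=1$. The ratio of the axion power to the incident power is then
\begin{equation}
P=\frac{g^2v}{64\pi^4}\,\sup_h|M|^2,\qquad
M=\int d^3x\,\Phi^*\,(\cE\cdot\V B_0+\cB\cdot\V E_0).
\label{M}
\end{equation}
To count only the axions in a cone, one restricts the support of $h$ to that
cone. Since $P$ is linear in the photon density matrix, our bounds also hold for
partially coherent light.

Let $\Pi_L=\uv k\uv k$ and $\Pi_T=1-\Pi_L$ be the longitudinal and transverse
projectors in Fourier space. We have $\Pi_T\V B_0=\V B_0$ and
$\Pi_L\V E_0=\V E_0$, so the Cauchy--Schwarz inequality gives
\begin{equation}
P\le\tfrac12g^2\sup_h\Bigl(\sqrt{U_BQ_B}+\sqrt{U_EQ_E}\Bigr)^2,
\label{PQ}
\end{equation}
where
\[
Q_B=\frac{v}{16\pi^4}\|\Pi_T(\cE\Phi^*)\|^2,\qquad
Q_E=\frac{v}{16\pi^4}\|\Pi_L(\cB\Phi^*)\|^2 .
\]
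It is enough to estimate these for bounded $\V f$ and $h$, since the estimates
then extend by continuity. By Plancherel's theorem
\begin{equation}
Q_B=\int d\mu\,(\V f\cdot\Pi_T\V f'^*)\,h^*h',\qquad
Q_E=\int d\mu\,(\V b\cdot\Pi_L\V b'^*)\,h^*h',
\label{Q}
\end{equation}
\[
d\mu=\frac{v}{2\pi}\,\delta^3(\V q-\V p-\V q'+\V p')\,
d\Omega_q\,d\Omega_p\,d\Omega_{q'}\,d\Omega_{p'} .
\]
A prime on a function means that its argument is primed. On the support of
$\mu$ we define
\[
\V k=\V q-\V p=\V q'-\V p',\qquad
\V s=\V q+\V p'=\V q'+\V p,\qquad
\V s+\V k=\V q+\V q'=2A\,\V n ,
\]
with $|\V n|=1$ and $A\ge0$. The projectors in~(\ref{Q}) are taken at the
momentum transfer $\V k$. Degenerate configurations have measure zero and are
ignored.

For fixed $\V q,\V p'$ the delta function confines $\V q'$ to the circle
obtained by rotating $\V q$ about $\V s$. For fixed $\V q,\V p$ it confines
$\V q'$ to the circle obtained by rotating $\V q$ about $\V k$. Let $\psi$ be
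the angle of rotation. Using
$\int d\Omega_p\,\delta^3(\V y-\V p)=v^{-2}\delta(|\V y|-v)$ we find
\begin{equation}
d\mu=d\Omega_q\,d\Omega_{p'}\,\frac{d\psi}{2\pi|\V s|}
=d\Omega_q\,d\Omega_p\,\frac{d\psi}{2\pi|\V k|}.
\label{mu}
\end{equation}

For a massless axion both denominators can vanish. We therefore divide the
measure between the two forms. From $|\V s-\V q|=|\V s-\V q'|=v$ we get
$\V s\cdot\V q=\V s\cdot\V q'=(\V s^2+1-v^2)/2>0$, and the same holds with
$\V k$ in place of $\V s$. Also $(\V s+\V k)\cdot\V q=2A^2$. Hence
\begin{equation}
w_s=\frac{\V s\cdot\V q}{2A^2},\qquad w_k=\frac{\V k\cdot\V q}{2A^2}
\label{weights}
\end{equation}
are positive and $w_s+w_k=1$. Like $\mu$, they are invariant under the exchange
of primed and unprimed momenta.

These weights have a geometrical meaning. Consider either circle, with unit axis
$\V u$ and angular radius $\theta<\pi/2$. In an orthonormal frame
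$\V u,\V X,\V Y$ we have
\begin{equation}
\V q'=\cos\theta\,\V u+\sin\theta\,(\cos\psi\,\V X+\sin\psi\,\V Y),
\label{circle}
\end{equation}
and $\V q$ is the point $\psi=0$. The plane perpendicular to $\V q$ has the
basis $\V e_1=\sin\theta\,\V u-\cos\theta\,\V X$, $\V e_2=\V Y$. The projection
of $\V q'$ on this plane makes an angle $\chi$ with $\V e_1$, where
$\tan\chi=\cot(\psi/2)/\cos\theta$. This angle covers $(-\pi/2,\pi/2)$ once.
Since $A^2=\cos^2\theta+\sin^2\theta\cos^2(\psi/2)$, it follows that
\begin{equation}
A^2=\frac{\cos^2\theta}{1-\sin^2\theta\sin^2\chi},\qquad
\frac{\cos\theta}{A^2}\,\frac{|d\psi|}{2\pi}=\frac{|d\chi|}{\pi}.
\label{chi}
\end{equation}
Thus $w_s\,d\mu=d\Omega_q\,d\Omega_{p'}\,d\chi/2\pi$ and
$w_k\,d\mu=d\Omega_q\,d\Omega_p\,d\chi/2\pi$. Both singular denominators have
cancelled.

Let $N\ge0$ be a function of the four momenta, and let $N'$ be its image under
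the exchange. Two applications of $2xy\le x^2+y^2$ give
\[
2\sqrt{NN'}\,|hh'|\le w_s\bigl(N|h'|^2+N'|h|^2\bigr)
+w_k\bigl(N|h|^2+N'|h'|^2\bigr).
\]
We integrate, use the exchange symmetry, and call the argument of $h$ in each
term $\V r$. The result is
\begin{equation}
\int d\mu\,\sqrt{NN'}\,|hh'|\le\frac12\int d\Omega_q\,d\Omega_r\,|h(\V r)|^2
\Bigl([N]_{\V q+\V r}+[N]_{\V q-\V r}\Bigr).
\label{key}
\end{equation}
The brackets denote the average $\int d\chi/\pi$ over the circle with the
indicated axis. In the first bracket $\V p'=\V r$, and in the second
$\V p=\V r$.

The choice $N=|\V f|^2$ gives
\begin{equation}
\int d\mu\,|\V f||\V f'||h||h'|\le1,\qquad\text{hence}\qquad
\|\cE\Phi^*\|^2\le\frac{16\pi^4}{v}.
\label{scalar}
\end{equation}
This does not use $\V q\cdot\V f=0$, and for scalar waves it is an equality when
both amplitudes are constant. At $v=1$ it is Foschi's inequality~\cite{fos}.
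For $v<1$ his result and H\"older's inequality would give only
$16\pi^4v^{-3/2}$, and hence a bound on $P$ which diverges at threshold.

\bigskip
{\it Conversion in an arbitrary electric field}.-- Since
$\V q\times\V k=\V p\times\V k$, we have
$|\uv k\cdot\V b|\le|\uv k\times\V q|\,|\V f|\le v|\V f|$, and likewise for
$\V b'$. Equations~(\ref{Q}) and~(\ref{scalar}) give $Q_E\le v^2$. For
$\V B_0=0$ we obtain
\begin{equation}
P\le\tfrac12g^2\omega U_E\Bigl(1-\frac{m_a^2}{\omega^2}\Bigr).
\label{el}
\end{equation}
Thus {\it conversion in an electrostatic field vanishes at threshold}, whatever
the shape of the electrodes. The finite threshold cross section of
Ref.~\cite{lst} is obtained without the fringe field and without the phase space
factor $v$ of Eq.~(\ref{power}).

\bigskip
{\it Conversion in an arbitrary magnetic field}.-- Here~(\ref{scalar}) gives
$Q_B\le1$, so that for $\V E_0=0$
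\begin{equation}
P\le\tfrac12g^2\omega U_B .
\label{mag}
\end{equation}
The projector was not used, so this also covers the idealized solenoid with
sharp ends of Ref.~\cite{lst}.

To see that the constant is optimal, take $h=(4\pi)^{-1/2}$ and the electric
dipole wave $\V f=(3/8\pi)^{1/2}[\V e-(\V e\cdot\V q)\V q]$, with $\V e$ a real
unit vector. Then $\cE$ and $\Phi$ are real. The field
$\V B_0\propto\Pi_T(\cE\Phi)$ is admissible and saturates the Cauchy--Schwarz
inequality, so $P\ge\frac12g^2U_BQ_B$. Write $\langle\cdot\rangle$ for the
average over $\psi$. Then
\[
\cE\Phi^*=\int d^3k\,e^{i\V k\cdot\V x}\,
\frac{2\pi}{v|\V k|}\,\langle\V fh^*\rangle ,
\]
where $1-v\le|\V k|\le1+v$ and $\V q$ runs over the circle
$\uv k\cdot\V q=c=(\V k^2+1-v^2)/2|\V k|$. On this circle
$\Pi_T\langle\V e-(\V e\cdot\V q)\V q\rangle=\frac12(1+c^2)\,\Pi_T\V e$. The
angular mean of $|\Pi_T\V e|^2$ is $2/3$. The means of $c^2$ and $c^4$ over the
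interval of $|\V k|$ are $1-\frac23v^2$ and $1-\frac43v^2+\frac8{15}v^4$.
Therefore
\begin{equation}
Q_B=\frac1{2v}\int_{1-v}^{1+v}\frac{(1+c^2)^2}{4}\,d|\V k|
=1-\frac23v^2+\frac2{15}v^4 .
\label{dipole}
\end{equation}
This tends to $1$ as $v\to0$ and is never less than $7/15$. Hence {\it the bound
is saturated in the threshold limit, and at every mass it is reached to within a
factor $15/7$}. In particular, the $1/v$ enhancement of the one-dimensional
formula cannot be exploited without limit at fixed field energy.

\bigskip
{\it Conversion in combined fields}.-- The electric and magnetic amplitudes
interfere, and the separate estimates give~(\ref{main}) only with an extra
factor $1+v^2$. We remove this factor by showing that $Q_B+Q_E\le1$.

Write $\V q=A\V n+\sigma\V l$ and $\V q'=A\V n-\sigma\V l$, where $\V l$ is a
unit vector perpendicular to $\V n$ and $A^2+\sigma^2=1$. Put
\[
\V\nu=\V n\times\V l,\qquad \V t=A\V l-\sigma\V n,\qquad
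\V t'=A\V l+\sigma\V n ,
\]
and expand $\V f=f_t\V t+f_\nu\V\nu$, $\V f'=f'_t\V t'+f'_\nu\V\nu$. Because
$\V k\cdot\V q=\V k\cdot\V q'$, we can write
$\uv k=\cos\beta\,\V n+\sin\beta\,\V\nu$. Then
\begin{align*}
\uv k\cdot\V f&=f_\nu\sin\beta-\sigma f_t\cos\beta, &
\uv k\cdot\V f'&=f'_\nu\sin\beta+\sigma f'_t\cos\beta,\\
\uv k\cdot\V b&=f_t\sin\beta+\sigma f_\nu\cos\beta, &
\uv k\cdot\V b'&=f'_t\sin\beta-\sigma f'_\nu\cos\beta,
\end{align*}
and $\V t\cdot\V t'=A^2-\sigma^2$. In the sum of the two kernels
of~(\ref{Q}) the mixed terms cancel:
\begin{equation}
\V f\cdot\Pi_T\V f'^*+\V b\cdot\Pi_L\V b'^*
=A^2\bigl[(1+\sin^2\beta)f_tf_t'^*+(1-\sin^2\beta)f_\nu f_\nu'^*\bigr].
\label{pol}
\end{equation}
The modulus of this expression is at most $\sqrt{NN'}$, where
\[
N=A^2|\V f|^2+A^2\sin^2\beta\,\bigl(|f_t|^2-|f_\nu|^2\bigr)\ge0 .
\]

We now compute the two averages in~(\ref{key}). Up to signs,
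$\V t=\cos\chi\,\V e_1+\sin\chi\,\V e_2$ and
$\V\nu=-\sin\chi\,\V e_1+\cos\chi\,\V e_2$. Hence
$(\V u\cdot\V\nu)^2=\sin^2\theta\sin^2\chi$, and with $f_j=\V f\cdot\V e_j$,
\[
|f_t|^2-|f_\nu|^2=(|f_1|^2-|f_2|^2)\cos2\chi
+2\,{\rm Re}(f_1f_2^*)\sin2\chi .
\]
On both circles $A^2\sin^2\beta$ is even in $\chi$, as shown below, so the last
term drops out. By~(\ref{chi}), $[A^2]=\cos\theta$. Thus
\begin{equation}
[N]\le(\cos\theta+|J|)\,|\V f|^2,\qquad J=[A^2\sin^2\beta\,\cos2\chi].
\label{NJ}
\end{equation}
Both values of $J$ follow from the elementary integral
\begin{equation}
\frac1\pi\int_{-\pi/2}^{\pi/2}
\frac{\sin^2\chi\,\cos2\chi\;d\chi}{x^2\cos^2\chi+y^2\sin^2\chi}
=-\frac{x}{y(x+y)^2}\qquad(x\ge0,\ y>0).
\label{int}
\end{equation}
For the fixed pair $\V q,\V r$ put $\V d=\V q-\V r$. Let $a$ and $c$ be the
values of $\cos\theta$ for the axes $\V q+\V r$ and $\V d$, respectively.

On the circle about $\V d$ we have $\V k=\V d$, so that
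$\sin^2\beta=(1-c^2)\sin^2\chi$. Equations~(\ref{chi}) and~(\ref{int}), with
$x=1$ and $y=c$, give
\begin{equation}
|J|=\frac{c(1-c)}{1+c},\qquad
[N]_{\V q-\V r}\le\frac{2c}{1+c}\,|\V f|^2 .
\label{Nd}
\end{equation}

On the circle about $\V s=\V q+\V r$ the vector $\V k=2A\V n-\V s$ varies, and
$\V k\cdot\V\nu=-\V s\cdot\V\nu$. Its component along the axis is constant:
\begin{equation}
\kappa=\V k\cdot\uv s=2a-|\V s|=\frac{1-v^2}{|\V s|}\ge0 .
\label{kappa}
\end{equation}
We have $\V k^2=\kappa^2+4(A^2-a^2)$ and $\V d^2=\kappa^2+4(1-a^2)$. Moreover
$\V s^2(1-a^2)=|\V q\times\V r|^2=\V d^2(1-c^2)$. With~(\ref{chi}) these
relations give
\[
A^2\sin^2\beta=\frac{A^2\,\V s^2(1-a^2)\sin^2\chi}{\V k^2}
=\frac{a^2\V d^2(1-c^2)\sin^2\chi}{\kappa^2\cos^2\chi+a^2\V d^2\sin^2\chi}.
\]
Now use~(\ref{int}) with $x=\kappa$ and $y=a|\V d|$:
\begin{equation}
|J|=(1-c^2)\,\frac{xy}{(x+y)^2}\le\frac{1-c^2}{4}\le\frac{1-c}{1+c}.
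\label{Ns}
\end{equation}

Since $a\le1$, Eqs.~(\ref{NJ}), (\ref{Nd}) and~(\ref{Ns}) yield
\[
[N]_{\V q+\V r}+[N]_{\V q-\V r}
\le\Bigl(1+\frac{1-c}{1+c}+\frac{2c}{1+c}\Bigr)|\V f|^2=2|\V f|^2 .
\]
By~(\ref{key}), $Q_B+Q_E\le1$. The square in~(\ref{PQ}) is at most
$U(Q_B+Q_E)$, and this proves~(\ref{main}). Thus {\it no static EM field of
energy $U$ converts more than the fraction $g^2\omega U/2$ of any beam}.
By~(\ref{dipole}), no smaller constant is valid for all masses.

\bigskip
{\it Conversion of collimated beams}.-- Now let $\V f$ and $h$ be supported in
the cone of half-angle $\alpha<\pi/4$ about the $z$ axis, and put
$\delta=\sin2\alpha$. A factor $1/2$ will be gained in one of two ways. For a
mainly longitudinal momentum transfer it comes from the reality of the static
field, and for a mainly transverse one it comes from the projectors.

Let $D$ be the set of transfers $\V q-\V p$ with both momenta in the cone. For
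$\V k\in D$ put $\eta(\V k)=1$ if $-\V k\in D$, and $\eta(\V k)=1/2$ otherwise.
The Fourier transform $\tilde{\V B}_0$ of a real field has even modulus, so
\[
\int_D\eta^{-1}|\tilde{\V B}_0|^2\,d^3k
=\int_{D\cup(-D)}|\tilde{\V B}_0|^2\,d^3k\le\int|\tilde{\V B}_0|^2\,d^3k ,
\]
and the same is true for $\V E_0$. Hence~(\ref{PQ}) remains valid when the
weight $\eta$ is inserted in the integrals~(\ref{Q}). Call the resulting
quantities $Q_B^\eta$ and $Q_E^\eta$. The inequality $2xy\le x^2+y^2$, the
exchange symmetry and the first form of~(\ref{mu}) give
\begin{equation}
Q_B^\eta\le\int d\Omega_q\,d\Omega_{p'}\,\frac{|h'|^2}{|\V s|}\,
\bigl\langle\eta\,|\Pi_T\V f|^2\bigr\rangle ,
\label{Qeta}
\end{equation}
where the average is over the circle about $\V s$. For $Q_E^\eta$ one replaces
$\Pi_T\V f$ by $\Pi_L\V b$. We claim that both averages are at most
$\frac12(1+10\alpha)|\V f|^2$.

If $\eta=1/2$ on the whole circle the claim is immediate. Otherwise there is a
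transfer $\V k_0$ on the circle with $\pm\V k_0\in D$. For any pair of momenta
$(\V q-\V p)\cdot(\V q+\V p)=1-v^2\ge0$. Applying this to $\V k_0$ and to
$-\V k_0$, we find one direction in the cone whose scalar product with $\V k_0$
is nonnegative and one for which it is nonpositive. By convexity, $\V k_0$ is
perpendicular to some direction in the cone. Since $\V s$ also lies in the cone,
$\kappa/|\V k_0|=\uv k_0\cdot\uv s\le\delta$.

By~(\ref{circle}) and~(\ref{kappa}), for $-\pi<\psi<\pi$,
\[
\V k=\kappa\,\uv s+2\sin\theta\cos\tfrac\psi2\;\V j,\qquad
\V j=\cos\tfrac\psi2\,\V X+\sin\tfrac\psi2\,\V Y .
\]
Write $\uv k=\sin\gamma\,\uv s+\cos\gamma\,\V j$. Then
\[
\langle\sin^2\gamma\rangle
=\frac{\kappa}{\sqrt{\kappa^2+4\sin^2\theta}}
\le\frac{\kappa}{|\V k_0|}\le\delta .
\]
Let $\V\epsilon$ be a real unit vector perpendicular to $\V q$, so that
$|\V\epsilon\cdot\uv s|\le\sin\theta\le\delta$. We have
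\[
\bigl|(\uv k\cdot\V\epsilon)^2-(\V j\cdot\V\epsilon)^2\bigr|
\le\sin^2\gamma+\delta,\qquad
\langle(\V j\cdot\V\epsilon)^2\rangle
=\tfrac12\bigl(1-(\V\epsilon\cdot\uv s)^2\bigr).
\]
It follows that
$|\langle(\uv k\cdot\V\epsilon)^2\rangle-\frac12|
\le2\delta+\frac12\delta^2\le5\alpha$. We apply this to the real and imaginary
parts of $\V f$ and $\V b$ and use $\eta\le1$, which proves the claim. Finally
$|\V s|\ge(1+v)\cos\alpha$, so that
\[
Q_B^\eta,\ Q_E^\eta\le\frac{1+10\alpha}{2(1+v)\cos\alpha}.
\]
With~(\ref{PQ}) this proves~(\ref{coll}).

To show that~(\ref{coll}) is sharp, take the normalized scalar functions
$f_\Lambda\propto e^{\Lambda q_z}$ and $h_\Lambda\propto e^{\Lambda p_z}$, and
let $\Lambda\to\infty$ at fixed $v$. Denote the corresponding waves by $\Psi$
and $\Phi$, and put $\rho=\Psi\Phi^*$. As trial states use
$f_\Lambda(\uv x-q_x\V q)$ and $h_\Lambda$, cut off outside the angle
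$\Lambda^{-1/3}$ and normalized again. Then $\V f$, $\V b$ and $h$ differ from
$f_\Lambda\uv x$, $f_\Lambda\uv y$ and $h_\Lambda$ by $o(1)$ in $L^2$.
By~(\ref{scalar}),
\[
M=\int d^3x\,(B_{0x}+E_{0y})\,\rho+o(1)\sqrt U .
\]
On the support of $\mu$ one has $f_\Lambda h'_\Lambda=f'_\Lambda h_\Lambda$,
since both sides are the same multiple of $e^{\Lambda s_z}$. Hence, for any
bounded weight $G(\V k)\ge0$,
\begin{equation}
\frac{v}{16\pi^4}\int\frac{d^3k}{(2\pi)^3}\,G\,|\tilde\rho|^2
=\int d\Omega_q\,d\Omega_{p'}\,f_\Lambda^2\,h_\Lambda'^2\,
\frac{\langle G\rangle}{|\V s|},\qquad |\V s|\le1+v .
\label{gauss}
\end{equation}

For $v=1$ the function $\rho=|\Phi|^2$ is real and axially symmetric. We choose
\begin{equation}
\V B_0\propto\Pi_T(\uv x\rho),\qquad \V E_0\propto\Pi_L(\uv y\rho),
\label{opt}
\end{equation}
with positive coefficients fixed by $U_B$ and $U_E$. The norms of these two
projections are given by~(\ref{gauss}) with $G=\frac12(1\pm\hat k_z^2)$. Since
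$\V k\perp\V s$, both weights are at least $\frac12\hat s_z^2$. The probability
density $f_\Lambda^2h_\Lambda'^2$ concentrates at $\V q=\V p'=\uv z$, so
(\ref{gauss}) is at least $\frac14-o(1)$ in both cases. Therefore
$P\ge\frac18g^2(\sqrt{U_B}+\sqrt{U_E})^2(1-o(1))$.

For $v<1$ we choose $\V E_0=0$ and $\V B_0\propto\Pi_T(\uv x\,{\rm Re}\,\rho)$.
Up to $o(1)$ in $L^2$, $\tilde\rho$ is supported in a ball which shrinks to the
point $(1-v)\uv z\ne0$. Thus $\uv x\rho$ becomes transverse and $\rho$ becomes
orthogonal to $\rho^*$, so that
$\|\Pi_T(\uv x\,{\rm Re}\,\rho)\|^2=\frac12\|\rho\|^2+o(1)$. Using
$|M|\ge{\rm Re}\,M$ and~(\ref{gauss}) with $G=1$, we get
$P\ge g^2U_B(1-o(1))/[4(1+v)]$.

We conclude that {\it the optimum over all magnetic fields and all collimated
beams is, for every axion mass,}
\begin{equation}
\lim_{\alpha\to0}\ \sup P=\frac{g^2\omega U_B}{4(1+v)} .
\label{best}
\end{equation}
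In this limit no vortex, Bessel-like or other structured beam can improve on a
Gaussian one.

The optimal fields are simple at leading paraxial order. The trial waves are
Gaussian beams with a common Rayleigh length $z_R=\Lambda/\omega$. The radius of
the photon beam is given by $r_b^2(z)=(2z_R/\omega)(1+z^2/z_R^2)$. For $v<1$ the
field alternates with wave number $\omega(1-v)$, as in the proposal of
Ref.~\cite{kvb}, and its envelope is the product of the two beam profiles. For
$v=1$ the magnetic field~(\ref{opt}) is
\begin{equation}
\V B_0\propto\nabla\times\left[\uv z\,\frac{y}{x^2+y^2}
\Bigl(1-e^{-2(x^2+y^2)/r_b^2(z)}\Bigr)\right].
\end{equation}
This is a dipole field whose width follows the beam and whose strength on the
axis falls as $(1+z^2/z_R^2)^{-1}$.

These fields require currents inside the beam. The cost of an empty bore can be
estimated with the one-dimensional formula for $m_a=0$. A thin $\cos\varphi$
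winding of slowly varying radius $R$ stores the energy $\pi R^2B^2$ per unit
length. For $R=\xi\,r_b(z)$ and $B\propto R^{-2}$ one finds
$(\int B\,dz)^2=U_B\int dz/\pi R^2=\omega U_B/2\xi^2$. This gives the fraction
$1/\xi^2$ of~(\ref{best}). A uniform magnet of length $L$ with the same
clearance $\xi$ needs $R^2\ge2\xi^2L/\omega$, and reaches at most the fraction
$1/\pi\xi^2$.

\bigskip
{\it Conversion of guided light}.-- A waveguide removes the diffraction of the
light, but not that of the axion. Take $\V E_0=0$ and a straight lossless guide
with a nonmagnetic, nondispersive filling of permittivity $\varepsilon\ge1$. A
mode $\cE=\V e(x,y)e^{iKz}$ of power $W$ and group velocity $v_g$ has the
electric energy $\frac14\int\varepsilon|\V e|^2dx\,dy=W/2v_g$ per unit length.
On any line parallel to the guide, Plancherel's theorem in $z$ and the
Cauchy--Schwarz inequality in the azimuth $\varphi$ give
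\[
\int dz\,|\Phi|^2=\frac{2\pi}{v}\int_{-1}^1d\cos\vartheta
\left|\int_0^{2\pi}d\varphi\;h\,e^{i(p_xx+p_yy)}\right|^2
\le\frac{4\pi^2}{v}.
\]
Hence $|M|^2\le2U_B(2W/v_g)(4\pi^2/v)$, and~(\ref{power}) gives
\begin{equation}
P\le\frac{g^2\omega U_B}{2v_g}.
\end{equation}
Such a guide can therefore exceed~(\ref{mag}) {\it only by slowing the light}.

\bigskip
We now apply these results to a regeneration experiment. The matrix element of
the reverse process is $M^*$, so the same bounds hold for the conversion of any
axion wave into photons. Suppose, as usual, that the two regions are connected
only by propagating axions, so that the amplitudes factorize. With field
energies $U_1$ and $U_2$ on the two sides of the wall,
\begin{equation}
P_{\gamma\to a\to\gamma}\le\tfrac14\,g^4\omega^2U_1U_2 .
\end{equation}
For magnets, $m_a\ll\omega$, and light and axions in a narrow cone, the
coefficient $1/4$ becomes $1/64$. These are probabilities per pass. Optical
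resonators~\cite{res} multiply the signal by their power build-up factors, which
our argument does not limit.

In terms of the usual figure of merit, defined by $P=g^2(BL)_{\rm eff}^2/4$,
Eq.~(\ref{best}) for $v\simeq1$ reads in SI units
\begin{equation}
(BL)_{\rm eff}\le\sqrt{\frac{\pi\mu_0U_B}{\lambda}}
\simeq1.9\times10^3\ {\rm T\,m}\,
\Bigl(\frac{U_B}{1\ {\rm MJ}}\Bigr)^{1/2}
\Bigl(\frac{1064\ {\rm nm}}{\lambda}\Bigr)^{1/2}.
\label{SI}
\end{equation}
For $U_B=1$~MJ, $\lambda=1064$~nm and $g=10^{-10}\ {\rm GeV}^{-1}$ the largest
probability is about $9\times10^{-15}$. The low-mass benchmark S1 of
Ref.~\cite{hoof} has on each side about $15\,700$ magnets of 9~T, with length
4~m and aperture 1.3~m. This corresponds to $BL\simeq5.7\times10^5$~T\,m and to
$2.7\times10^{12}$~J stored in the bore. By~(\ref{SI}), the same $BL$ requires
at least $8.6\times10^{10}$~J. No redistribution of the energy in the bore can
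improve the reach in $g$ by more than a factor of about $5.6$, if the
wavelength, laser power, build-up factors and detector are unchanged.

We also note that the growth of the forward cross section as $\omega^2$, found
in Ref.~\cite{lst}, does not carry over to the yield, because the forward peak
narrows at the same time. At fixed field energy the best conversion probability
grows linearly with $\omega$.

In conclusion, the stored energy and the photon frequency alone limit the
conversion in a static field, and we have found the best constants both in
general and for collimated beams. Two finer questions remain open. For
uncollimated beams at one fixed $v$, we have shown only that the best coefficient
of $g^2\omega U$ lies between $\frac12(1-\frac23v^2+\frac2{15}v^4)$ and
$\frac12$. For magnets with a prescribed empty bore the bounds hold, but the
exact optimum has not been determined.

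\end{document}
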